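\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Non-collapsed torus covers via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zamora's theorem that a torus with Ricci curvature bounded below and diameter bounded above has a non-collapsed cover of controlled diameter. The proof uses neither Gromov--Hausdorff limits nor Guth's volume estimate, and all its constants are explicit.
\end{abstract}

\maketitle

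\section{Introduction}

A Riemannian torus of very small volume can be unwrapped by passing to a finite cover, at the price of a larger diameter. Zamora \cite{zamora} proved that under a lower Ricci curvature bound one can reach a definite volume while the diameter stays under control. The purpose of this paper is to give a direct proof of his theorem, in the following effective form.

\begin{Thm}\label{thm:torus}
Let $D>0$, and let $M$ be a Riemannian manifold homeomorphic to the $n$-torus with
\[ \Ric(M)\geq -(n-1), \hspace{2cm} \diam(M)\leq D. \]
Then there is a finite Riemannian cover $M'\to M$ with
\[ \vol(M')\geq D^n, \hspace{2cm} \diam(M')\leq 5^{3n+2}e^{18(n-1)D}D. \]
Moreover, every non-contractible loop in $M'$ has length at least $D$.
\end{Thm}

The main theorem of \cite{zamora} asserts, under the same hypotheses, that some cover has volume at least $\varepsilon(n)>0$ and diameter at most $D'(n,D)$. It follows, with $\varepsilon(n)=1$, by applying Theorem \ref{thm:torus} with $\max\{D,1\}$ in place of $D$.

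\subsection{Torus stability}
Covers of this kind are a step in the theorem of Bru\`e, Naber and Semola \cite{bns} that Gromov--Hausdorff limits of tori with $\sec\geq -1$ and bounded diameter are again tori. They were first obtained from a statement of Kloeckner and Sabourau \cite[Theorem 4.2]{ks}. The proof of that statement has a gap, noticed by Rudd and explained in \cite{zamora}, and Zamora's theorem supplies what \cite{bns} needs.

\subsection{Proof strategy}
Theorem \ref{thm:torus} comes from two statements about actions of $\Z^n$. The first one chooses the cover and accounts for its volume.

\begin{Thm}\label{thm:lattice}
Let $(X,p)$ be a pointed proper geodesic space, and let $G\leq\iso(X)$ be discrete, with $G\cong\Z^n$ and $\diam(X/G)\leq D$. Then there are linearly independent $g_1,\ldots,g_n\in G$ with $d(g_jp,p)<3D$, and a map $u:X\to\R^n$ whose coordinates are $(1/D)$-Lipschitz, such that
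\[ u(g_jx)=u(x)+e_j \quad\text{for all } x\in X,\ j\in\{1,\ldots,n\}. \]
\end{Thm}

The second one accounts for the diameter. We call a set \emph{$r$-separated} if its distinct points are at distance at least $r$ from each other. All balls are open.

\begin{Thm}\label{thm:diameter}
In the setting of Theorem \ref{thm:lattice}, suppose that $X$ is simply connected. Let $K\geq3$ be an integer such that every $3D$-separated subset of $Gp\cap B_{6D}(p)$ has at most $K$ points. If a finite-index subgroup $\Gamma\leq G$ is generated by elements $g$ with $d(gp,p)<3D$, then
\[ \diam(X/\Gamma)\leq 25K^3D. \]
\end{Thm}

The idea is to look at the characters of the finite group $G/\Gamma$. If a character is close to $1$ on all short elements, simple connectedness lets us take its logarithm. This is a homomorphism $G\to\R$ vanishing on $\Gamma$, so the character is trivial. Thus the random walk on $G/\Gamma$ with short steps has a spectral gap, and it spreads exponentially fast until it occupies half of the group. But balls in an abelian group grow only polynomially, so this must happen after a bounded number of steps.

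\subsection{Outline and contents}
Section \ref{sec:lit} compares the argument with earlier work, and Section \ref{sec:prelim} collects standard facts. Theorems \ref{thm:lattice}, \ref{thm:diameter} and \ref{thm:torus} are proved in Sections \ref{sec:cover}, \ref{sec:diameter} and \ref{sec:torus}, respectively. Beyond basic algebraic topology and Parseval's identity for finite groups, we quote only the Bishop--Gromov inequality and the area formula.

\section{Related results and problems}\label{sec:lit}

The plan of finding a separated subgroup with short generators and then bounding the diameter of its quotient is the one in \cite{zamora}, where the subgroup comes from Gromov \cite[Section 5C]{gromov}. There the diameter is bounded by contradiction. One passes to an equivariant Gromov--Hausdorff limit, finds a lattice of too large a rank in the limit group by Pontrjagin's structure theory, and transplants it to the sequence by means of a new monodromy theorem. The volume is then bounded using Guth's theorem on balls in universal covers of aspherical manifolds \cite{guth}. None of these ingredients is needed here. More recently, Huang, Huang, Wang and Zhu \cite[Theorem 1.9]{hhwz} showed that the rank of the first homology group is preserved in such equivariant limits for RCD spaces, which is a closely related qualitative statement. For almost non-negative Ricci curvature, controlled covers go back to Colding \cite{colding}.

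The individual tools we use are classical. The subgroup in Theorem \ref{thm:lattice} is chosen by maximizing a determinant, as in Auerbach's lemma, and $u$ is given by McShane's extension formula. Bounding the volume of a torus by mapping it to a flat one is the method of Gromov \cite{filling} and Burago--Ivanov \cite{bi}. Lemma \ref{lem:extension} is a special case of Macbeath's presentation theorem \cite{macbeath}. Proposition \ref{pro:fourier} is a variant of an argument of Green and Ruzsa \cite[Sections 2--4]{gr}, who combine Ruzsa's covering trick \cite{ruzsa} with high moments of the Fourier transform. What we add is the observation that this argument, together with simple connectedness, bounds the diameter of the cover. We prove all of these steps below.

Zamora asks whether the curvature hypothesis can be dropped from his theorem. We do not answer this. In our proof, curvature serves only to bound the packing number $K$.

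\section{Preliminaries}\label{sec:prelim}

\subsection{Short elements}
For subsets of an abelian group, $S+T$ denotes the sumset and $mS$ the $m$-fold sum $S+\cdots+S$. Given $X,p,G,D$ as in Theorem \ref{thm:lattice}, we write $G$ additively and set
\[ \|g\|:=d(gp,p), \hspace{2cm} S:=\{g\in G : \|g\|<3D\}. \]
Then $d(gp,hp)=\|g-h\|$ and $\|g+h\|\leq\|g\|+\|h\|$. The set $S$ is finite and contains $0$, and each point of $X$ is within distance $D$ of the orbit $Gp$.

\begin{Lem}\label{lem:generators}
Each $g\in G$ is a sum of at most $\|g\|/D+1$ elements of $S$.
\end{Lem}

\begin{proof}
Cut a geodesic from $p$ to $gp$ into $m=\lfloor\|g\|/D\rfloor+1$ pieces of length less than $D$, with endpoints $x_0,\ldots,x_m$. Choose $h_i\in G$ with $d(x_i,h_ip)\leq D$, taking $h_0=0$ and $h_m=g$. The differences $h_i-h_{i-1}$ lie in $S$ and add up to $g$.
\end{proof}

\begin{Lem}\label{lem:extension}
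Suppose $X$ is simply connected. If $\theta:S\to\R$ satisfies $\theta(s+t)=\theta(s)+\theta(t)$ whenever $s,t,s+t\in S$, then $\theta$ extends to a homomorphism $G\to\R$.
\end{Lem}

\begin{proof}
The connected open sets $U_g:=B_{3D/2}(gp)$ cover $X$, and $U_g$ meets $U_h$ exactly when $h-g\in S$. By hypothesis, the constants $\theta(h-g)$ satisfy the cocycle identity on non-empty triple intersections. Give $\R$ the discrete topology, and glue $(x,t)\in U_g\times\R$ to $(x,t+\theta(h-g))\in U_h\times\R$ for $x\in U_g\cap U_h$. The result is a covering space of $X$, which has a section because $X$ is simply connected and locally path connected.

Over $U_g$ the section is a constant $c(g)$, and the gluing rule says that $c(g+s)=c(g)+\theta(s)$ for all $g\in G$ and $s\in S$. By Lemma \ref{lem:generators}, $c-c(0)$ is a homomorphism, and it extends $\theta$.
\end{proof}

\subsection{Volume}
The Bishop--Gromov inequality \cite[Chapter 7]{petersen} says that in a complete $n$-manifold with $\Ric\geq-(n-1)$, the ratio $\vol(B_r(p))/\int_0^r\sinh^{n-1}(t)\,dt$ is non-increasing in $r$. Since $\sinh(5t)\leq5e^{4t}\sinh(t)$ for $t\geq0$, it gives
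\begin{equation}\label{eq:bg}
\vol(B_{5r}(p))\leq 5^ne^{4(n-1)r}\vol(B_r(p)).
\end{equation}
By the area formula \cite[Section 3.2]{federer}, a surjective Lipschitz map $f:N\to N'$ between closed Riemannian $n$-manifolds satisfies
\begin{equation}\label{eq:area}
\vol(N')\leq\int_N|\Jac f|.
\end{equation}

\section{Construction of the covering space}\label{sec:cover}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Identify $G$ with $\Z^n\subset\R^n$, and choose $g_1,\ldots,g_n\in S$ maximizing $|\det(g_1,\ldots,g_n)|$. Since $S$ generates $G$, these elements form a basis of $\R^n$. Let $\lambda_1,\ldots,\lambda_n$ be the dual basis. By Cramer's rule and maximality, $|\lambda_j(s)|\leq1$ for all $s\in S$. Hence Lemma \ref{lem:generators} gives $|\lambda_j(g)|\leq\|g\|/D+1$ for all $g\in G$. Define
\[ u_j(x):=\inf_{g\in G}\Big(\lambda_j(g)+\frac{d(x,gp)}{D}\Big). \]
As $d(x,gp)\geq\|g\|-d(x,p)$, the infimum is at least $-1-d(x,p)/D$. So $u_j$ is a finite infimum of $(1/D)$-Lipschitz functions, and is itself $(1/D)$-Lipschitz. Replacing $g$ by $g+h$ in the infimum shows that $u_j(hx)=u_j(x)+\lambda_j(h)$ for all $h\in G$. Thus $u:=(u_1,\ldots,u_n)$ is the required map.
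\end{proof}

\section{Proof of the diameter theorem}\label{sec:diameter}

We begin with the statement about finite groups. A \emph{character} is a homomorphism to the unit circle in $\mathbb{C}$.

\begin{Pro}\label{pro:fourier}
Let $A$ be a finite abelian group, $P\subset A$ a set containing $0$, and $K\geq3$ an integer. Suppose that:
\begin{enumerate}
\item[(i)] $2P\subset P+F$ for some $F\subset A$ with $|F|\leq K$;
\item[(ii)] for each character $\chi\neq1$ of $A$ there is $s\in P$ with $|1+\chi(s)|\leq1$.
\end{enumerate}
Then every element of $A$ is a sum of $8K^3$ elements of $P$.
\end{Pro}

\begin{proof}
By (i) and induction, $mP\subset P+(m-1)F$. An element of $(m-1)F$ is determined by $|F|$ multiplicities in $\{0,\ldots,m-1\}$, so
\begin{equation}\label{eq:growth}
|mP|\leq m^K|P| \quad\text{for all } m\geq1.
\end{equation}

Let $\mu$ be the uniform probability measure on $T:=2P$, and write $\hat\mu(\chi):=\sum_a\mu(a)\chi(a)$. Take $\chi\neq1$, and $s$ as in (ii). Both $P$ and $P+s$ are contained in $T$, so
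\[ 2\sum_{T}\chi=(1+\chi(s))\sum_{P}\chi+\sum_{T\setminus P}\chi+\sum_{T\setminus(P+s)}\chi. \]
The right-hand side has modulus at most $|P|+2(|T|-|P|)$. Since $|T|\leq K|P|$ by (i), we get
\begin{equation}\label{eq:gap}
|\hat\mu(\chi)|\leq1-\frac{|P|}{2|T|}\leq e^{-1/(2K)} \quad\text{for all }\chi\neq1.
\end{equation}

The $k$-fold convolution $\mu^{*k}$ is a probability measure supported on $kT$. By Cauchy--Schwarz and Parseval,
\[ \frac1{|kT|}\leq\sum_{a\in A}\mu^{*k}(a)^2=\frac1{|A|}\sum_\chi|\hat\mu(\chi)|^{2k}\leq\frac1{|A|}+\frac{e^{-(k-1)/K}}{|T|}. \]
In the last step we separated the trivial character, applied \eqref{eq:gap} to $2k-2$ of the factors, and used $|A|^{-1}\sum_\chi|\hat\mu(\chi)|^2=1/|T|$. Now $|kT|\leq(2k)^K|T|$ by \eqref{eq:growth}, so multiplying by $|kT|$ yields
\[ \frac{|kT|}{|A|}\geq1-(2k)^Ke^{-(k-1)/K}. \]
Take $k=2K^3$. Since $4K^3e^{-2K}<1/2$ for $K\geq3$,
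\[ (2k)^Ke^{-(k-1)/K}=(4K^3e^{-2K})^Ke^{1/K}<\tfrac12. \]
Hence $|kT|>|A|/2$, and $kT$ meets $a-kT$ for every $a\in A$. That is, $A=2kT=4kP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diameter}]
We check that Proposition \ref{pro:fourier} applies to $A:=G/\Gamma$ and the image $P$ of $S$.

For (i), let $F\subset2S$ be maximal subject to $\|f-f'\|\geq3D$ for distinct $f,f'\in F$. The points $fp$ are $3D$-separated and lie in $B_{6D}(p)$, so $|F|\leq K$. By maximality $2S\subset S+F$, and this inclusion projects to $A$.

For (ii), let $\chi$ be a character of $G$ that is trivial on $\Gamma$ and satisfies $|1+\chi(s)|>1$ for all $s\in S$. We must show that $\chi=1$. For $s\in S$ we can write
\[ \chi(s)=e^{2\pi i\theta(s)}, \hspace{2cm} |\theta(s)|<\tfrac13. \]
If $s,t,s+t\in S$, then $\theta(s)+\theta(t)-\theta(s+t)$ is an integer of modulus less than $1$, so it is zero. By Lemma \ref{lem:extension}, $\theta$ extends to a homomorphism $G\to\R$. It vanishes on $S\cap\Gamma$, which generates $\Gamma$. Since $\Gamma$ has finite index and $\R$ is torsion-free, $\theta=0$. So $\chi$ is trivial on $S$, and therefore on $G$.

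Proposition \ref{pro:fourier} now shows that each element of $G$ has the form $\gamma+w$ with $\gamma\in\Gamma$ and $\|w\|\leq24K^3D$. Given $x,y\in X$, choose $g,h\in G$ with $d(x,gp)\leq D$ and $d(y,hp)\leq D$, and write $g-h=\gamma+w$ in this way. Then
\[ d(x,\gamma y)\leq2D+\|w\|\leq25K^3D. \qedhere \]
\end{proof}

\begin{Rem}
Theorems \ref{thm:lattice} and \ref{thm:diameter} also recover the theorem of \cite{zamora} on separated subgroups for a Gromov--Hausdorff pre-compact class of pointed proper simply connected geodesic spaces. For each $D$, a single $K$ works throughout such a class. The subgroup $\Gamma=\langle g_1,\ldots,g_n\rangle$ then has $\diam(X/\Gamma)\leq25K^3D$, and it is separated at every point by \eqref{eq:systole} below.
\end{Rem}

\section{Torus covers}\label{sec:torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $X$ be the universal cover of $M$, let $G\cong\Z^n$ be the deck group, and fix $p\in X$. Take $g_1,\ldots,g_n$ and $u$ from Theorem \ref{thm:lattice}, and set
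\[ \Gamma:=\langle g_1,\ldots,g_n\rangle, \hspace{2cm} M':=X/\Gamma. \]
This is a finite cover of $M$ because the $g_j$ are linearly independent.

\emph{Volume.} The map $u$ descends to a map $\bar u:M'\to\R^n/\Z^n$. On fundamental groups $\bar u$ sends $g_j$ to $e_j$, so it induces an isomorphism. Both manifolds are aspherical, hence $\bar u$ is a homotopy equivalence. In particular it is non-zero on $H_n(\,\cdot\,;\Z/2)$, and therefore surjective. Since $|\nabla u_j|\leq1/D$ almost everywhere, Hadamard's inequality gives $|\Jac\bar u|\leq D^{-n}$ almost everywhere. By \eqref{eq:area}, $1\leq D^{-n}\vol(M')$.

\emph{Loops.} For $\gamma\in\Gamma\setminus\{0\}$ and $x\in X$, the vector $u(\gamma x)-u(x)$ is a non-zero element of $\Z^n$. Hence
\begin{equation}\label{eq:systole}
d(\gamma x,x)\geq D\max_j|u_j(\gamma x)-u_j(x)|\geq D,
\end{equation}
so non-contractible loops in $M'$ have length at least $D$.

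\emph{Diameter.} Put $r=3D/2$. The $r$-balls centered at the points of a $3D$-separated subset of $Gp\cap B_{6D}(p)$ are disjoint, lie in $B_{5r}(p)$, and are all isometric to $B_r(p)$. By \eqref{eq:bg}, there are at most
\[ K:=\lfloor5^ne^{6(n-1)D}\rfloor\geq5 \]
of them. Theorem \ref{thm:diameter} gives
\[ \diam(M')\leq25K^3D\leq5^{3n+2}e^{18(n-1)D}D. \qedhere \]
\end{proof}

\end{document}
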